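# The Size of the Greedy LZ-End Parsing: A Tight Inverse-Ackermann Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** LZ-End [DCC 2010] is the variant of Lempel–Ziv compression in which every copy must end at a phrase boundary. The restriction makes random access possible, but its cost in compression has remained open. For a string of length $n$ and substring complexity $\delta$, the number $z_e$ of greedy LZ-End phrases was known to be $O(\delta\log^2(n/\delta))$, a bound later improved by a doubly logarithmic factor. We prove that
$$z_e\in O\big(\delta\log(2n/\delta)\cdot\alpha(n)\big),$$
where $\alpha$ is the inverse Ackermann function, and we construct strings that attain this bound. The upper bound comes from a reduction to marking paths in truncated suffix trees. It places greedy LZ-End within a factor $O(\alpha(n)\log n)$ of LZ77 and of the smallest string attractor. Our construction also shows that the greedy parsing is not within a constant factor of the optimal LZ-End parsing, nor of the smallest grammar.

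## 1 Introduction

LZ77 [17] compresses a string by cutting it into phrases, each copied from an earlier position. It exploits repetitions very well, but extracting a substring from its output is difficult. Kreft and Navarro [14] therefore proposed *LZ-End*, in which the source of each phrase must end where an earlier phrase ends. Phrases are again chosen greedily. The parsing can be computed in linear time [9], and it supports random access in polylogarithmic time within space linear in the number of phrases [12].

How much compression is lost? Kreft and Navarro conjectured that the number $z_e$ of LZ-End phrases is at most twice the number $z$ of LZ77 phrases. The first polylogarithmic guarantee came twelve years later, when Kempa and Saha [12] proved $z_e\in O(z\log^2(n/z))$. Their argument also works with the smaller measure $\delta$ in place of $z$. Gawrychowski, Kosche and Manea [7] saved a doubly logarithmic factor, and theirs is the best upper bound we know of. In the other direction, Bille et al. [4] recently gave a logarithmic separation between LZ77 and LZ-End. This leaves a gap of almost a logarithmic factor. The difficulty lies in the greedy rule: the *optimal* LZ-End parsing is asymptotically no larger than the smallest grammar, but it is NP-hard to compute [3].

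Our approach resembles an idea of Kempa, Policriti, Prezza and Rotenberg [10]. They showed that a set of positions captures all substrings of length at most $k$ exactly when it marks all edges of the $k$-truncated suffix tree, so only the branching points of that tree matter. We show that the LZ-End phrases which escape earlier counting arguments also lead to branching points of a truncated suffix tree. We add a linear number of shortcuts to the tree and let these phrases mark them. The greedy rule guarantees that no shortcut is marked twice. The factor $\alpha(n)$ enters through the shortcuts, and it turns out to be necessary.

Section 1.1 fixes the notation and Section 1.2 states the results. Section 2 proves the upper bound and Section 3 the lower bounds. Two routine estimates are proved in the Appendix.

### 1.1 Notation and definitions

Let $S[1..n]$ be a string, and write $S(a..b]$ for $S[a+1..b]$. We *pad* $S$ by setting $S[i]=\#$ for $i\notin[1..n]$, where $\#$ is a new letter. Logarithms are binary.

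Let $d_k$ be the number of distinct length-$k$ substrings of $S$. The *substring complexity* of $S$ is $\delta=\max_k d_k/k$ [13]. The padded string has at most $d_k+2k\le 3\delta k$ distinct substrings of length $k$.

**Definition 1 (Greedy LZ-End).** The parsing cuts $S$ at *boundaries* $0=e_0<e_1<\dots<e_{z_e}=n$. The *phrase* $S(e_{j-1}..e_j]$ is the longest nonempty prefix of $S(e_{j-1}..n]$ that is a suffix of $S[1..e_i]$ for some $i<j$. That suffix is a *source* of the phrase. If there is no such prefix, the phrase is a single letter.

In the original variant [14], the text ends with a unique terminator, and each phrase is a longest such prefix, possibly empty, followed by one more letter. Our upper bound uses only the following two properties, which hold for both variants.

- **(P1)** If $y\le e<n$ are boundaries and $S(e..e+q]=S(y-q..y]$, then the phrase starting at boundary $e$ has length at least $q$. The case $y=e$ is allowed.
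- **(P2)** The phrase starting at boundary $e$, possibly without its last letter, is a suffix of $S[1..y]$ for some boundary $y\le e$.

Padding does not affect (P1), since the equality there cannot hold if either side contains $\#$.

We write $\gamma$ for the size of the smallest string attractor [11], $z_{end}$ for the fewest phrases in any parsing that obeys the LZ-End restriction, and $g$ for the size of the smallest grammar. It is known that $\delta\le\gamma\le z\le z_{end}\le z_e$ and $z_{end}\in O(g)$ [3, 11, 12, 13].

Let $A_1(x)=2x$ and $A_{i+1}(x)=A_i^{(x)}(x)$, where the superscript denotes iteration. We set $\alpha(n)=\min\{i: A_i(2)\ge n\}$, which agrees with the other usual definitions up to a constant factor. We need one classical result.

**Theorem 2** ([2, 5, 16]). *Every rooted tree with $N$ nodes has a set of $O(N)$ pairs (node, proper ancestor), called* shortcuts, *such that from any node one can reach any of its proper ancestors by following $O(\alpha(N))$ shortcuts upwards.*

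### 1.2 Overview of the contributions

**Theorem 3.** *For every string of length $n$, over any alphabet, and for both variants of greedy LZ-End,*
$$z_e\in O\big(\delta\log(2n/\delta)\cdot\alpha(n)\big).$$

The next theorem shows that the factor $\alpha(n)$ cannot be removed. Our lower bounds refer to Definition 1 and use large alphabets.

**Theorem 4.** *There is an infinite family of strings with $\delta\in\Theta(n^{1/3})$ and*
$$z_e\in\Omega\big(\delta\log(2n/\delta)\cdot\alpha(n)\big).$$

In contrast, LZ77 always has $O(\delta\log(2n/\delta))$ phrases [13]. Theorem 3 has two immediate consequences.

**Corollary 5.** *For each $\mu\in\{\gamma,z,z_{end}\}$ we have $z_e\in O(\mu\log(2n/\mu)\,\alpha(n))$.*

*Proof.* We have $\delta\le\mu\le n$, and $x\log(4n/x)$ is increasing on $[1,n]$. ∎

**Corollary 6.** *Reversing a string, or editing one of its letters, multiplies $z_e$ by at most $O(\alpha(n)\log n)$.*

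*Proof.* Reversal preserves $\delta$, an edit increases it by at most one [1], and $\delta\le z_e$. ∎

Together with the separation of [4], Corollary 5 determines the worst-case ratio $z_e/z$ up to a factor $\alpha(n)$. Theorem 4 shows that this factor is necessary with respect to $\delta$. We do not know whether it is necessary with respect to $z$.

Finally, Theorem 17 gives strings with $z_e\in\Omega(g\,\alpha(n))$. Hence $z_e/g$ and $z_e/z_{end}$ are both unbounded. The lower bound on the latter ratio in [3] is 2.

## 2 A reduction to marking shortcuts

The *scale* of a phrase $f$ is the power of two $\ell$ with $\ell\le|f|<2\ell$. We divide the phrases into classes and count each class one scale at a time.

We begin with positions that have boundaries close by on both sides. The next lemma is a variant of the counting argument of Kempa and Saha [12].

**Definition 7 (Active position).** A position $u$ is *$k$-active* if $[u-k..u-1]$ contains at least two boundaries and $[u..u+k]$ contains at least one.

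**Lemma 8.** *There are at most $18\delta k$ positions that are $k$-active.*

*Proof.* It suffices to show that their contexts $S(u-3k..u+3k]$ are pairwise distinct. Suppose that $u$ and $u'=u+p$, with $p>0$, are $k$-active and have the same context. Let $e<e'$ be consecutive boundaries in $[u'-k..u'-1]$, and let $y$ be a boundary in $[u..u+k]$.

If $y\le e$, equality of the contexts gives $S(e..y+p]=S(e-p..y]$. By (P1), $e'\ge y+p\ge u'$, a contradiction.

If $y>e$, then $p<2k$ and the context of $u'$ has period $p$. Choose a multiple $q$ of $p$ with $k\le q<2k$. The interval $(e-q..e+q]$ lies in that context, so $S(e..e+q]=S(e-q..e]$. By (P1), $e'-e\ge k$, again a contradiction. ∎

Lemma 8 does not account for a phrase that is closely followed by a much longer one.

**Definition 9 (Stalled phrase).** A phrase $f=S(e..e']$ is *stalled* if some phrase $f^*$ with $|f^*|>4|f|$ starts at a boundary $y$ satisfying $e'\le y<e'+|f|/2$. This phrase $f^*$ is unique, and we call it the *target* of $f$.

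Every phrase strictly between $f$ and its target is shorter than $|f|/2$. Thus stalled phrases with a common target have distinct scales, and the phrase just before $f^*$ has length at most $|f|$. Moreover, if $f$ has scale $\ell$, then
$$y-e<3\ell. \tag{1}$$

**Lemma 10.** *At each scale $\ell$ there are $O(\delta)$ non-stalled phrases and $O(\delta)$ targets.*

*Proof.* Let $f=S(e..e']$ be a non-stalled phrase of scale $\ell$. If $e'+|f|/2>n$, all later phrases have smaller scale, so this happens at most once per scale.

Otherwise, consider the last boundary smaller than $e'+|f|/2$. It is at least $e'$, so the phrase starting there has length at most $4|f|$. Hence there is a boundary between $e'+|f|/2$ and $e'+9\ell$. The $\lceil\ell/2\rceil$ positions following $e'$ are therefore $9\ell$-active. These sets of positions are disjoint for different phrases of scale $\ell$, and Lemma 8 gives the first bound.

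A target of scale $\ell$ is preceded by a shorter phrase, so all of its positions are $4\ell$-active. Lemma 8 gives the second bound. ∎

A target may have logarithmically many stalled phrases. This is the origin of the second logarithm in the earlier bounds, and we now remove it.

### 2.1 Marking the truncated suffix tree

For a scale $\ell$, let $\mathcal T_\ell$ be the compact trie of the reversed length-$4\ell$ substrings of the padded string. This is the $4\ell$-truncated suffix tree of the reversed padded text. We name each node by its unreversed string, so its ancestors are suffixes of it. A string shorter than $4\ell$ is a branching node exactly when it occurs preceded by two different letters.

The tree has $O(\delta\ell)$ nodes, and also $O(n)$ nodes. By Theorem 2, we can fix $O(\delta\ell)$ shortcuts in $\mathcal T_\ell$ so that every upward path is a concatenation of at most $\eta$ of them. Here $\eta\in O(\alpha(n))$ is the same for all scales.

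First we show that stalled phrases lead to a branching node.

**Lemma 11.** *Let $f$ be a stalled phrase of scale $\ell$. Let its target start at boundary $y$, and let $y^-$ be the preceding boundary. There is a position $w\in(y^-..y]$ such that $S(w..t]$ is a node of $\mathcal T_\ell$ for every $t\in(y..y+\ell]$.*

*Proof.* By (P2), there are a length $q\ge4|f|$ and a boundary $b\le y$ with $S(y..y+q]=S(b-q..b]$. Note that $y-y^-\le|f|<q$. Put $p=y+q-b$. We claim that this match does not extend leftwards over the whole preceding phrase:
$$S(y^-..y+q]\ne S(y^--p..b].$$
Suppose that equality holds. If $b\le y^-$, then (P1) says that the phrase starting at $y^-$ reaches $y+q$, which is false. Otherwise $b=y$ and $p=q$. Comparing prefixes of length $q$ gives $S(y^-..y^-+q]=S(y^--q..y^-]$. Now (P1) gives $y-y^-\ge q$, which is also false.

Let $w$ be the last position in $(y^-..y]$ with $S[w]\ne S[w-p]$. For $t\in(y..y+\ell]$, the string $S(w..t]$ occurs preceded by both of these letters. By (1) it is shorter than $4\ell$. ∎

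Call a stalled phrase *deep* if at least $\eta$ later phrases are stalled with the same target.

**Definition 12 (Shortcut marking).** Let $f$ be a deep phrase of scale $\ell$ whose target starts at $y$, and let $t\in(y..y+\ell]$. The pair $(f,t)$ *marks* a shortcut of $\mathcal T_\ell$ if the shortcut leads from $S(a..t]$ to $S(c..t]$ and
$$a\le e<e'<c\le y$$
for some phrase $S(e..e']$ that is either $f$ or a later stalled phrase with the same target. We call this phrase a *witness*.

**Lemma 13.** *Every pair $(f,t)$ as in Definition 12 marks a shortcut.*

*Proof.* Take $w$ from Lemma 11. Follow at most $\eta$ shortcuts from the leaf $S(t-4\ell..t]$ to its ancestor $S(w..t]$. The nodes visited are $S(a_i..t]$, where
$$t-4\ell=a_0<a_1<\dots<a_r=w,\qquad r\le\eta.$$
Consider $f$ and the next $\eta-1$ stalled phrases with the same target. By (1), they all start after $a_0$. Since $f$ is deep, at least one more phrase follows them before $y$. So they all end at or before $y^-<a_r$.

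At most $\eta-1$ of these $\eta$ phrases contain one of the positions $a_1,\dots,a_{r-1}$. A remaining phrase $S(e..e']$ satisfies $a_i\le e<e'<a_{i+1}\le y$ for some $i$. ∎

**Lemma 14.** *No shortcut of $\mathcal T_\ell$ is marked by two different pairs.*

*Proof.* Suppose that $(f_1,t)$ and $(f_2,t+p)$, with $p\ge0$, are different pairs marking the same shortcut. Let their targets start at $y_1$ and $y_2$. If the shortcut leads from $S(a..t]$ to $S(c..t]$, then
$$S(a..t]=S(a+p..t+p]. \tag{2}$$
The two witnesses $S(x..x']$ and $S(e..e']$ satisfy
$$a\le x<x'<c\le y_1<t,\qquad a+p\le e<e'<c+p\le y_2.$$

**Case $y_1\le e$.** By (2), $S(e..y_1+p]=S(e-p..y_1]$. Then (P1) gives $e'\ge y_1+p\ge c+p$, a contradiction.

**Case $y_1>e$.** Both targets are longer than $4\ell$. So $y_1$ and $y_2$ are the last boundaries before $t$ and $t+p$, respectively, and $y_1\le y_2$. By (1), $y_2-y_1<y_2-e<3\ell$. The first target is too long to fit in this range, so $y_1=y_2$; call this boundary $y$.

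Now $f_1$ and $f_2$ have the same target and the same scale. Hence $f_1=f_2$, and so $p>0$. By (2), the string $S(a..t+p]$ has period $p$.

From $x'<c$ and $c+p\le y$ we get $p<y-x'$. Let $q$ be the least multiple of $p$ larger than $y-x'$. Since $S(x..x']$ is stalled with its target starting at $y$,
$$q\le y-x'+p<2(y-x')<x'-x.$$
Thus $a\le x'-q$ and $x'+q\le y+p<t+p$, and periodicity gives $S(x'..x'+q]=S(x'-q..x']$. By (P1), the phrase starting at $x'$ extends beyond the boundary $y>x'$, a contradiction. ∎

*Proof of Theorem 3.* Each deep phrase of scale $\ell$ gives $\ell$ pairs $(f,t)$. By Lemmas 13 and 14, the number of pairs is at most the number of shortcuts, which is $O(\delta\ell)$. So there are $O(\delta)$ deep phrases at each scale.

There are at most $\log(2n/\delta)$ scales up to $n/\delta$, and at most $\delta$ phrases of larger scale. With Lemma 10, the non-stalled phrases, the deep phrases and the targets therefore number $O(\delta\log(2n/\delta))$ in total. Every remaining phrase is stalled but not deep, and each target has at most $\eta\in O(\alpha(n))$ such phrases. ∎

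## 3 Matching lower bounds

We proceed in three steps. We first describe a path compression process on a binary tree in which every query is expensive. We then write a string on which greedy LZ-End simulates the process. Finally, we repeat this string at logarithmically many scales while keeping $\delta$ small.

### 3.1 Expensive queries on a tree

Consider a complete binary tree whose leaves have height 0. A *query* is a pair $(u,t)$, where $u$ is a leaf and $t$, the *top*, is a proper ancestor of $u$. The query *covers* the nodes on the path from $u$ to $t$, excluding $t$.

**Definition 15 (Cost of a query).** A sequence of queries is *rising* if, whenever two queries cover a common node, the top of the later one is at least as high as the top of the earlier one.

When $(u,t)$ is processed, let $next(v)$ be the highest node among the parent of $v$ and the tops of the earlier queries covering $v$. In a rising sequence, iterating $next$ from $u$ reaches $t$ exactly. The number of steps is the *cost* of the query.

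Define $s(1,q)=s(C,0)=2$ and, for $C\ge2$ and $q\ge1$,
$$s(C,q)=s(C,q-1)\cdot s\big(C-1,\,s(C,q-1)\big).$$
The following double induction is modelled on Tarjan's lower bound for set union [15]. In our process a query also redirects the nodes that it jumps over, so we give a full proof.

**Lemma 16.** *For all $C\ge1$ and $q\ge0$, the complete binary tree with $s(C,q)$ leaves has a rising sequence of queries such that:*

1. *every leaf belongs to exactly $q$ queries;*
2. *nodes of equal height are the tops of equally many queries;*
3. *every query costs at least $C$.*

*Proof.* If $C=1$ or $q=0$, issue $q$ queries from each of the two leaves to the root.

Otherwise, let $s'=s(C,q-1)$. Take the tree for $(C-1,s')$, called the upper tree. Replace each of its leaves by a copy of the tree for $(C,q-1)$, called a lower tree. First run the sequences of all lower trees. Then run the upper sequence, issuing the $i$-th query of each upper leaf from the $i$-th leaf of the corresponding lower tree.

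Properties 1 and 2 follow by induction. Upper queries come after lower queries and have higher tops. Two upper queries that cover a common node of a lower tree also cover its root. So the sequence is rising. Lower queries keep their costs.

It remains to consider an upper query issued from a leaf $u$ of a lower tree with root $r$. The earlier queries covering $u$ are all lower queries, so $next(u)$ is not above $r$. On the upper tree, $next$ is the same as in the upper sequence.

The map $next$ is monotone along the query path. Indeed, if $v$ is below $v'$ and $next(v)$ is above $v'$, then the query that determines $next(v)$ also covers $v'$. Hence $i+1$ steps from $u$ lead no higher than $i$ steps from $r$. At least $C-1$ steps are needed from $r$, so the cost is at least $C$. ∎

From now on, fix $C\ge2$ and $q=1$. Let $M=s(C,1)=2^D$, so the tree has height $D$, with $M$ leaves and $M$ queries. Lemma 20 in the Appendix shows that $M$ tends to infinity with $C$, and that $\alpha(n)\in O(C)$ whenever $n$ is polynomial in $M$.

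### 3.2 Simulating the queries

**Theorem 17.** *There is a string $W$ of length $O(MD)$ with $g(W)\in O(M)$ and $z_e(W)\ge CM$. In particular, $z_e(W)\in\Omega(g(W)\,\alpha(|W|))$.*

*Proof.* Use every non-root node as a letter. Let $\pi(v)$ list the nodes from $v$ up to the root, excluding the root.

Let $r_H$ be the number of queries whose top is a given node of height $H$, so that $\sum_H r_HM/2^H=M$. Introduce a letter $X$ and *stop letters* $\tau_{H,i}$ for $1\le i\le r_H$. Define
$$word(v,\tau)=\pi(v)\,X\,\tau\,\diamond,$$
where each $\diamond$ stands for a different letter that occurs only once in $W$. The string $W$ consists of two lists of words.

- **Setup words.** For each stop letter $\tau_{H,i}$, write $word(v,\tau_{H,i})$ for all nodes $v$ of height at least $H$, in order of non-increasing height.
- **Query words.** For each query $(u,t)$ in order, write $word(u,\tau_{H,i})$, where $H$ is the height of $t$ and this is the $i$-th query with top $t$.

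**Size.** There are fewer than $\sum_H 2r_HM/2^H=2M$ setup words, and $M$ query words. The rules $\pi(v)\to v\,\pi(parent(v))$ then give a grammar of size $O(M)$.

**Parsing the setup words.** Each $\diamond$ is a phrase, so every other phrase, and its source, lies inside a single word. We show by induction that a setup word has three phrases: its first letter, the remainder up to $\tau$, and $\diamond$.

For the root this holds because $\tau$ is new. For any other node $v$, the string $\pi(v)X\tau$ has not occurred yet. A source for the first phrase can therefore end only after the first letter of an earlier word, so this phrase has length one. The remainder $\pi(parent(v))X\tau$ is copied from the word of the parent.

**Parsing the query words.** We show by induction that the word of $(u,t)$ has one phrase for each step $v\mapsto next(v)$, followed by the phrases $\pi(t)X\tau$ and $\diamond$.

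Suppose that a phrase starts with a node $v$ covered by the query. No earlier word contains both $v$ and $\tau$. Indeed, the setup words for $\tau$ start at height at least $H$, and the other queries using $\tau$ start below different nodes of height $H$. So the source must end at a boundary before the letter $X$ of its word.

In a setup word, such a source has length one. In an earlier query word, the last boundary before $X$ comes just after the last node covered by that query. The longest available phrase therefore consists of the nodes from $v$ up to $next(v)$, excluding the latter.

On reaching $t$, the parser copies $\pi(t)X\tau$ from a setup word. By Lemma 16, each of the $M$ query words has at least $C$ phrases. ∎

### 3.3 Repeating the construction at many scales

Stretching a hard instance by powers of two is a known way to gain a logarithm with respect to $\delta$; see [8, 13]. Here two further conditions must hold. The greedy parser must behave identically in all copies, and each copy must contribute substantially to $\delta$ at only a constant number of scales. For the second condition, we stretch higher nodes less.

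The *level* of a node letter is its height. All other letters of $W$ have level 0. There are $O(M/2^h)$ letters of level $h$. Introduce a letter $\mathtt 0$, a twin $\bar c$ for each letter $c$ of $W$, and letters $m_{k,h}$ for $D\le k<2D$ and $0\le h<D$. Put
$$P_{k,h}=\mathtt 0^{2^{k-h}}\,m_{k,h}\,\mathtt 0^{2^{k-h}}.$$
The morphism $\varphi_k$ maps a letter $c$ of level $h$ to the *codeword* $cP_{k,h}$. Define
$$B_{k,h}=\star\,P_{k,h}\star\prod_{c\text{ of level }h}c\,P_{k,h}\,\bar c\,P_{k,h},$$
$$S_k=B_{k,0}\cdots B_{k,D-1}\star\varphi_k(W),\qquad S=S_DS_{D+1}\cdots S_{2D-1}.$$
Each $\star$ stands for a different letter that occurs only once in $S$. The letters of $W$, including its separators, are shared by all the copies.

Levels increase along $\pi(v)$, so each word of $W$ has an image of length $\Theta(2^k)$. Also $|B_{k,h}|\in O(M2^k/4^h)$. Thus $|S_k|\in\Theta(M2^k)$ and $n=|S|\in\Theta(M^3)$.

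**Lemma 18.** *$z_e(S)\ge D\cdot z_e(W)$.*

*Proof.* We first show that every copy of $P=P_{k,h}$ in $B_{k,h}$ ends at a boundary. This holds for the first copy, because each $\star$ is a phrase.

Suppose that a phrase starts at a later item $cP$ of the block, where $c$ may be a twin. The string $c\,\mathtt 0^{2^{k-h}}m_{k,h}$ has not occurred before, so the phrase ends before $m_{k,h}$. The next phrase can copy the rest of $P$ from the first copy. It cannot go further, because $m_{k,h}\mathtt 0^{2^{k-h}}$ is followed by a different letter each time it occurs in the block. This proves the claim.

Now consider $\varphi_k(W)$, and assume inductively that its boundaries so far lie between codewords. By the claim, the next phrase covers at least one codeword $cP_{k,h}$. Its source therefore begins either at the item $cP_{k,h}$ of $B_{k,h}$ or at an earlier codeword of $\varphi_k(W)$.

In the first case the phrase is exactly one codeword, since $\bar c$ does not occur in $\varphi_k(W)$. In the second case it consists of whole codewords, and its source ends at an earlier boundary of $\varphi_k(W)$. These are precisely the choices available to the parser on $W$. Hence $\varphi_k(W)$ receives $z_e(W)$ phrases for each of the $D$ values of $k$. ∎

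**Lemma 19.** *$\delta(S)\in\Theta(M)$.*

*Proof of Theorem 4.* We have $n\in\Theta(M^3)$. Lemma 19 gives $\delta\in\Theta(n^{1/3})$ and $\log(2n/\delta)\in\Theta(D)$. By Theorem 17 and Lemma 18, $z_e(S)\ge MDC$. By Lemma 20, $C\in\Omega(\alpha(n))$. ∎

## A Appendix

*Proof of Lemma 19.* The string has at least $M$ distinct letters, so $\delta\ge M$. Its alphabet has size $O(M+D^2)=O(M)$. Fix $L\ge1$. We show that $d_L\in O(ML)$ by dividing the length-$L$ substrings into four groups.

1. **Substrings containing a $\star$.** There are $O(D^2L)\subseteq O(ML)$ of them.
2. **Substrings with at most one letter other than $\mathtt 0$.** There are $O(ML)$ of them.
3. **Substrings of some $S_k$ with $2^k<L$.** These strings $S_k$ have total length $O(ML)$.
4. **All other substrings.** Each lies in a block $B_{k,h}$ or in $\varphi_k(W)$, for some $k$ with $2^k\ge L$. It has two letters other than $\mathtt 0$, so it contains a whole run of $\mathtt 0$'s of length less than $L$.

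It remains to count the fourth group. Fix $k$, and let $h_k\ge1$ be the least integer with $2^{k-h_k}<L$. The short run belongs to some $P_{k,h}$ with $h\ge h_k$.

The blocks $B_{k,h}$ with $h\ge h_k$ have total length $O(M2^k/4^{h_k})\subseteq O(ML/2^{h_k})$.

In $\varphi_k(W)$, each maximal sequence of codewords of level at least $h_k$ equals $\varphi_k(\pi(v))$ for a node $v$ of height at least $h_k$. This sequence has length $O(L)$. It is preceded by $\mathtt 0^L$ and followed by $X\mathtt 0^L$. There are at most $2M/2^{h_k}$ choices of $v$, so $O(ML/2^{h_k})$ distinct substrings of length $L$ overlap such sequences.

The values $h_k$ are distinct for distinct $k$. Summing over $k$ gives $O(ML)$. ∎

The last lemma compares our recurrence with the Ackermann hierarchy; see [6] for background on the latter.

**Lemma 20.** *Let $C\ge2$ and $M=s(C,1)$. Then $2^C\le M\le A_{2C}(2)$. If $n$ is bounded by a fixed polynomial in $M$, then $\alpha(n)\le2C+O(1)$.*

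*Proof.* For $x\ge2$, put $F_C(x)=x\cdot s(C,x)$. These functions are increasing and satisfy $F_C(x)\ge2x$. The recurrence gives $s(C,q)=F_{C-1}^{(q)}(2)$. Hence
$$M=F_{C-1}(2),\qquad F_1(x)=2x,\qquad F_C(x)=x\cdot F_{C-1}^{(x)}(2).$$
In particular $F_C(2)\ge2F_{C-1}(2)$, so $M\ge2^C$.

We have $F_1=A_1$. If $F_{C-1}\le A_i$, then for $x\ge2$,
$$F_C(x)\le F_{C-1}^{(2x)}(x)\le A_i^{(2x)}(x)\le A_{i+1}(A_{i+1}(x))\le A_{i+2}(x).$$
By induction $F_C\le A_{2C-1}$, and so $M\le A_{2C}(2)$.

Finally, $A_{2C+1}(2)=A_{2C}(A_{2C}(2))\ge A_2(M)\ge2^M$. For all large $C$ this exceeds any fixed polynomial in $M$. ∎
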